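# Tracy–Widom fluctuations force a third order transition in 1D growth with general noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the single step growth model in 1+1 dimensions, at zero or positive temperature, with independent noise of arbitrary light-tailed law. We prove that if the droplet height has Tracy–Widom fluctuations about a parabolic profile, then its left and right large deviation functions vanish as $|z|^3/12$ and $\frac43z^{3/2}$. Every such model therefore has a third order phase transition with a universal amplitude. The asymptotics hold uniformly from the scale $t^{1/3}$ to the scale $t$. The same assumption on the droplet determines the amplitudes in the flat geometry, $\frac16$ and $\frac43$. No exact formula, rate of convergence or tail estimate for the height is assumed.

---

In random matrix theory, the Tracy–Widom (TW) law [1] describes the crossover between the two sides of a third order phase transition [2]. For Coulomb gases the order of this transition is known to be universal, because an explicit energy functional is available [3]. Growth models of the Kardar–Parisi–Zhang (KPZ) class [4] have the same fluctuations but, in general, no such functional. Le Doussal, Majumdar and Schehr [5] proposed that they undergo the transition nonetheless. In their picture the rate functions $\Phi_\pm(z)$ of the height depend on the model, but always join the TW tails as $z\to0$. They supported this with two solvable examples, Johansson's model [6] and the KPZ equation.

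Later work has clarified the solvable cases. The left rate function of the KPZ equation was corrected in [7] and derived rigorously in [8]; it is cubic only for small $z$. Sharp tail constants are known for geometric and exponential noise [9,10], for the right tail of Gibbsian line ensembles [11], and for the KPZ fixed point with parabolic data [12].

Much less is known for general noise. Rate functions at speed $t^2$ exist in first passage percolation with bounded weights [13,14], but these works do not determine their behavior near $z=0$. The closest result is due to Ganguly and Hegde [15]. At zero temperature, they assume curvature and stretched exponential tail bounds on the scale $t^{1/3}$, and deduce the tail exponents $3$ and $3/2$. Their constants are unspecified, and their upper bound on the right tail has a logarithmic loss and a restricted range.

Does the TW law by itself imply the transition? The obstacle is that convergence in law says nothing directly about events of probability $e^{-t^2}$. In this Letter we show that the answer is yes. For the centered and normalized droplet height $H_t$, regime II below implies regimes I and III:

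$$
\begin{cases}
\ln \mathbb P(H_t\le -zt)\sim-\frac1{12}z^3t^2, & t^{-2/3}\ll z\ll1 \qquad \mathrm{I}\\[3pt]
\mathbb P(H_t\le st^{1/3})\to F_2(s), & s=O(1) \qquad\qquad\ \ \mathrm{II}\\[3pt]
\ln \mathbb P(H_t\ge zt)\sim-\frac43z^{3/2}t, & t^{-2/3}\ll z\ll1 \qquad \mathrm{III}.
\end{cases}\tag{1}
$$

Here $F_2$ is the TW distribution of the Gaussian Unitary Ensemble (GUE), and $\sim$ means that the ratio tends to one.

The model lives on the sites $(x,t)\in\mathbb Z^2$ with $x+t$ even, and evolves by

$$
h(x,t)=\beta^{-1}\ln\big(e^{\beta h(x-1,t-1)}+e^{\beta h(x+1,t-1)}\big)+\eta(x,t).\tag{2}
$$

The $\eta(x,t)$ are independent and identically distributed, and $0<\beta\le\infty$. For $\beta=\infty$ the first term is a maximum, and exponential noise gives the model of [5,6]. The droplet $h$ starts from $h(0,0)=0$ and $h(x,0)=-\infty$ for $x\ne0$. The flat interface $h^{\rm fl}$ starts from $0$ everywhere.

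We make one assumption on the noise.

**(N)** For some $c,C>0$ and $\gamma>2$, we have $\mathbb Ee^{c\eta}<\infty$ and $\mathbb P(\eta\le-s)\le Ce^{-cs^\gamma}$ for $s\ge0$.

Membership of the KPZ class is expressed by two one-point properties of the droplet, with constants $v\in\mathbb R$ and $\Gamma,\kappa>0$. For even $t$ put $H_t=(h(0,t)-vt)/\Gamma^{1/3}$, and define $H^{\rm fl}_t$ in the same way from $h^{\rm fl}$.

**(K1)** $H_t/t^{1/3}$ converges in law to a variable $\chi$ that takes both signs with positive probability.

**(K2)** The height is tight about a parabola. That is, for each $\delta>0$ there is $R(\delta)$ such that, for every $Y$, all $t\ge t_0(\delta,Y)$ and all $|x|\le Yt^{2/3}$,
$$\mathbb P\big(|h(x,t)-vt+\kappa x^2/t|>R(\delta)\,t^{1/3}\big)\le\delta .$$

Both follow from the usual statement that $(h(x,t)-vt+\kappa x^2/t)/(\Gamma t)^{1/3}$ converges to the TW law whenever $x=O(t^{2/3})$.

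**Theorem.** *Assume (N), (K1) and (K2). Then the limits*
$$c_-=-\lim_{s\to\infty}s^{-3}\ln\mathbb P(\chi\le-s),\qquad c_+=-\lim_{s\to\infty}s^{-3/2}\ln\mathbb P(\chi\ge s)$$
*exist in $(0,\infty)$. Whenever $z\to0^+$ and $zt^{2/3}\to\infty$,*
$$\ln\mathbb P(H_t\le-zt)\sim-c_-z^3t^2,\qquad \ln\mathbb P(H^{\rm fl}_t\le-zt)\sim-2c_-z^3t^2,\tag{3}$$
$$\ln\mathbb P(H_t\ge zt)\sim\ln\mathbb P(H^{\rm fl}_t\ge zt)\sim-c_+z^{3/2}t.\tag{4}$$

For the GUE law, $c_-=\frac1{12}$ and $c_+=\frac43$ [1,16], which gives (1).

Since $z$ may tend to zero arbitrarily slowly, the theorem also controls the order of limits $t\to\infty$ followed by $z\to0$. Let $\Phi_-(z)$ be the upper or lower limit of $-t^{-2}\ln\mathbb P(H_t\le zt)$, and $\Phi_+(z)$ that of $-t^{-1}\ln\mathbb P(H_t\ge zt)$. With either choice, $\Phi_-=0$ for $z\ge0$, and in the GUE case

$$\Phi_-(z)\sim\tfrac1{12}|z|^3\quad(z\to0^-),\qquad \Phi_+(z)\sim\tfrac43z^{3/2}\quad(z\to0^+).\tag{5}$$

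This is the third order transition proposed in [5].

In the flat geometry the amplitudes are $\frac16$ and $\frac43$. These are the tail constants of $2^{-2/3}$ times a TW variable of the orthogonal ensemble, although no limit law was assumed for the flat height. By monotonicity of (2), the left tail lies between the two cubic laws in (3) for every initial profile with $h(x,0)\le h(0,0)=0$.

Assumption (N) is nearly necessary. Without an exponential moment, a single large value of the noise violates (4). For Gaussian noise, where $\gamma=2$, the left tail has speed $t^2/\ln t$ instead of $t^2$ [17].

The theorem applies unconditionally to the log-gamma polymer, where $\beta=1$ and $e^{-\eta}$ has a Gamma law of any shape $\theta>0$. By [18, Theorem 1.2], its free energy across an $M\times N$ rectangle of bounded aspect ratio has GUE fluctuations of order $M^{1/3}$ about $\min_{0<\rho<\theta}[-N\psi(\rho)-M\psi(\theta-\rho)]$, where $\psi$ is the digamma function. Expanding near $M=N$ gives (K1) and (K2) with
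$$v=-\psi(\theta/2),\qquad \Gamma=\tfrac12|\psi''(\theta/2)|,\qquad \kappa=\psi'(\theta/2)^2/(4\Gamma).$$
The right rate function of this model was known [19]. For its left tail, the earlier results we know of are bounds with unspecified constants [20] and a conjectured rate function [21].

We now outline the proof, which is given in full in the Supplementary Material.

*Right tail.* An induction over scales turns tightness into the bound $\ln\mathbb Ee^{\mu H_t}\le C\mu^3t$. Tail estimates were also improved scale by scale in [15]; here there is no initial estimate to improve. We then cut time into slabs of length $(\lambda/\mu)^3$, with $\lambda$ large and fixed. In each slab the generating function converges to that of $\chi$, and its logarithm is of order $\lambda^3$. Joining two slabs costs only $O(\lambda)$. This gives (4).

*Left tail.* A low height requires a collective change of the noise in a two-dimensional region. Measure height, space and time in units $b$, $b^2$ and $b^3$, with $b\approx z^{-1/2}$, and let $T=t/b^3$. Along any sequence $b\to\infty$ we construct a convex function $\sigma(g)$. It is the cost per unit area of keeping the growth below a plane of space-time gradient $g$. We prove that

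$$-T^{-2}\ln\mathbb P(H_t\le-abT)\ \longrightarrow\ V(a)=\inf\Big\{\iint\sigma(\nabla f):\ f(0,1)-f(0,0)<-a\Big\},\tag{6}$$

*however slowly or quickly $T$ diverges with $b$.*

We never compute $\sigma$. When $T$ diverges slowly enough, (K1) evaluates the left side of (6) as $c_-a^3$. The same value must then hold for every rate of divergence. Comparing system sizes by tiling goes back to [13], and local rate functionals appear in [14]. The new point is that the comparison works in both directions, uniformly down to the fluctuation scale. The factor $2$ in (3) follows from convexity of $\sigma$ and a reflection in time.

In summary, for the models (2) with light-tailed noise, the third order transition and its amplitude follow from the one-point fluctuation law. We do not prove (K1) and (K2) for general noise, which is the KPZ universality conjecture. Nor do we prove that the upper and lower limits defining $\Phi_-$ agree at fixed $z$; statement (5) holds for both.

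---

# SUPPLEMENTARY MATERIAL

## 1. Polymer representation

By shifting and rescaling $\eta$, and rescaling $\beta$ and $\kappa$, we assume $v=0$ and $\Gamma=1$. We may take $\gamma<5/2$, so that
$$\alpha:=\gamma/(\gamma-1)\in(5/3,2).$$
The noise is extended to negative times. Constants $c,C>0$ may change from line to line, and $X_-=\max(-X,0)$.

A path is a sequence of sites $(x_s,s)$, $s_0\le s\le s_1$, with $|x_{s+1}-x_s|=1$. Its weight $\eta(\pi)$ is the sum of the noise over all its sites except the first. Its *range* is $\max_s|x_s-x_{s_0}|$. The free energy of a set of paths is
$$F(\Pi)=\beta^{-1}\ln\sum_{\pi\in\Pi}e^{\beta\eta(\pi)},$$
read as a maximum if $\beta=\infty$, with $F(\emptyset)=-\infty$. We have

$$F\Big(\bigcup_{i\le N}\Pi_i\Big)\le\max_iF(\Pi_i)+\frac{\ln N}\beta,\qquad e^{\mu F(\bigcup\Pi_i)}\le\sum_ie^{\mu F(\Pi_i)}\quad(0<\mu\le\beta).\tag{7}$$

If every path of $\Pi$ is a path of $\Pi_1$ followed by a path of $\Pi_2$, then $F(\Pi)\le F(\Pi_1)+F(\Pi_2)$. Upper bounds on free energies are decreasing events, so they are positively correlated by the Harris inequality.

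Let $G(p,q)$ be the free energy of all paths from $p$ to $q$. It satisfies $G(p,q)+G(q,r)\le G(p,r)$. For sets of sites, let $G(A,B)=\max_{p\in A,q\in B}G(p,q)$.

The droplet height is $h(x,t)=G((0,0),(x,t))$, and $h^{\rm fl}(x,t)$ is the free energy of all paths from time $0$ to $(x,t)$. By superadditivity and reflection, for every site $(x,n)$,

$$H_{2n}\ge h(x,n)+\tilde h(x,n),\tag{8}$$

where $\tilde h(x,n)$ is an independent copy of $h(x,n)$.

The next lemma is a form of Lévy's maximal inequality. Moving the endpoints back in this way is a familiar device in last passage percolation [22].

**Lemma 1.** *Let $A,B$ be finite sets of sites and $o,o'$ sites. Suppose that $\mathbb P(G(o,p)\ge-d)\ge\frac12$ for all $p\in A$, and $\mathbb P(G(q,o')\ge-d)\ge\frac12$ for all $q\in B$. Then for all $s$ and all $\mu>0$,*
$$\mathbb P(G(A,B)>s)\le4\,\mathbb P(G(o,o')>s-2d),\qquad \mathbb Ee^{\mu G(A,B)}\le4e^{2\mu d}\,\mathbb Ee^{\mu G(o,o')}.$$

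*Proof.* List $B$ by increasing time. The event that $q$ is the first site with $G(A,q)>s$ is independent of $G(q,o')$. Hence $\mathbb P(G(A,o')>s-d)\ge\frac12\mathbb P(G(A,B)>s)$.

Now list $A$ by decreasing time, and argue in the same way with the first $p$ such that $G(p,o')>s-d$. This gives the first inequality. The second follows by integration. ∎

## 2. From tightness to a bound on the right tail

**Lemma 2.** *There is $\mu_0>0$ such that, for $0<\mu\le\mu_0$ and all sites,*
$$\mathbb Ee^{\mu h(x,t)}\le\exp\big(C\mu^3t-c\mu^2|x|\big).\tag{9}$$

*Proof.* Let $b$ be a power of $2$, and put $I_j=[jb^2,(j+1)b^2)$. For even $n$, let $F_j$ be the free energy of the paths from $I_0\times\{0\}$ to $I_j\times\{n\}$. Set
$$Y_j(b,n)=e^{\lambda F_j/b},\qquad Z(b,n)=\sum_j2^{|j|}\,\mathbb EY_j(b,n).$$
Fix three numerical constants: $C_0=(32\cdot20^8)^{1/2}$, an integer $J\ge2$ with $C_0\sum_{|j|>J}2^{-|j|}\le1$, and $\delta=(3C_0)^{-2}$.

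*Step 1: input from tightness.* We claim that there are $\lambda,\tau>0$ such that, for large $b$ and all even $n\le\tau b^3$, each of the following inequalities has probability at least $1-\delta$:

$$Y_j\le2\quad(|j|\le1),\qquad Y_j\le4^{-J}\quad(2\le|j|\le J).\tag{10}$$

Let $R=R(\delta/4)$. By (7), $F_j$ exceeds $G(I_0\times\{0\},I_j\times\{n\})$ by at most $O(\ln b)$.

For $|j|\le1$, apply Lemma 1 with $o=(0,-b^3)$, $o'=(0,n+b^3)$ and $d=(4\kappa+R)b$. By (K2), $F_j\le(8\kappa+4R+1)b$ with probability at least $1-\delta$. We take $\lambda=\ln2/(8\kappa+4R+1)$.

For $2\le|j|\le J$, let $\tau\le1$ be a power of $2$. Put $o$ a time $\tau b^3$ before the midpoint of $I_0$, and $o'$ the same time after the midpoint of $I_j$. We can take $d=(\kappa/(4\tau)+R)b$. Moreover $G(o,o')\le(2R-4\kappa/(3\tau))b$ with probability at least $1-\delta/4$. Hence
$$F_j\le\big(4R+1-5\kappa/(6\tau)\big)b$$
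with probability at least $1-\delta$. A small $\tau$ gives (10).

*Step 2: induction.* Suppose that $b$ is large, $n\le\tau b^3$ and $Z(b,n)\le20$. We show that $Z(2b,8n)\le20$.

An interval at scale $2b$ consists of four intervals at scale $b$. A path counted in $Y_j(2b,8n)$ therefore moves by at least $4|j|-3$ of the smaller intervals. Cutting it into eight independent pieces and using (7) gives
$$\mathbb E\,Y_j(2b,8n)^2\le4\cdot2^{3-4|j|}Z(b,n)^8\le C_0^2\,16^{-|j|}.$$

We split $Z(2b,8n)$ into three parts.

- The terms with $|j|>J$ contribute at most $1$.
- By Cauchy–Schwarz, the events where (10) fails contribute at most $3C_0\sqrt\delta=1$.
- By (10), the rest contributes at most $10+1$.

Thus $Z(2b,8n)\le20$.

*Step 3: conclusion.* For $n=2$, only $|j|\le1$ contributes, with $O(b^2)$ paths. So (N) and Jensen's inequality give $\limsup_bZ(b,2)\le5$.

Start the induction at a large $b_0$ with $n=2$. It gives $Z(b,n_b)\le20$ for $b\ge b_0$, where $n_b=2(b/b_0)^3$. If $n_b$ divides $t$, cutting paths into pieces of length $n_b$ yields
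$$\mathbb Ee^{\lambda h(x,t)/b}\le2^{1-|x|/b^2}\,20^{t/n_b}.$$

For a general site, apply this to $(Nx,Nt)$ with $N$ a multiple of $n_b$. Use $(\mathbb Ee^{\mu h(x,t)})^N\le\mathbb Ee^{\mu h(Nx,Nt)}$ and let $N\to\infty$. This proves (9) for $\mu=\lambda/b$. Jensen's inequality covers the intermediate values of $\mu$. ∎

**Lemma 3.** *Let $F^{(r)}$ be the free energy of the $n$-step paths that start in $[0,n^{2/3}]\times\{0\}$ and have range at least $rn^{2/3}$. For $\lambda\ge1$, $n\ge n_0(\lambda)$ and all $r\ge0$,*
$$\mathbb E\exp\big(\lambda F^{(r)}/n^{1/3}\big)\le\exp(C\lambda^3-c\lambda^2r).\tag{11}$$

*Proof.* Let $B_j=[jn^{2/3},(j+1)n^{2/3}]\times[0,n]$. Apply Lemma 1 with $o$ below $B_i$ at time $-n$, $o'$ above $B_j$ at time $2n$, and $d=Cn^{1/3}$. Together with (9) it gives
$$\mathbb E\exp\big(2\lambda G(B_i,B_j)/n^{1/3}\big)\le\exp(C\lambda^3-c\lambda^2|i-j|).$$

Each path under consideration starts in $B_0$, visits some $B_i$ with $|i|\ge r-1$, and ends in some $B_j$. For given $i$ and $j$, these paths have free energy at most $G(B_0,B_i)+G(B_i,B_j)+O(\ln n)$. Apply Cauchy–Schwarz, then sum over $i$ and $j$ using (7). ∎

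## 3. Right large deviation tail

For now define
$$c_+=\liminf_{s\to\infty}s^{-3/2}\ln\big(1/\mathbb P(\chi>s)\big).$$
By (9) and Markov's inequality, $c_+>0$. Let $z\to0$ with $zt^{2/3}\to\infty$.

*Lower bound.* Fix $s>0$ and cut $[0,t]$ into even lengths $n_i\sim(s/z)^{3/2}$. By superadditivity, $\mathbb P(H_t\ge zt)\ge\prod_i\mathbb P(H_{n_i}\ge zn_i)$. Then (K1) gives

$$\limsup\frac{-\ln\mathbb P(H_t\ge zt)}{z^{3/2}t}\le s^{-3/2}\ln\frac1{\mathbb P(\chi>s)}.\tag{12}$$

The left side is therefore finite and at most $c_+$.

*Upper bound.* Fix $0<c'<c_+$, and put $k=4/(27c'^2)$ and $\mu=\frac32c'\sqrt z$. By Laplace's method,
$$\ln\mathbb Ee^{\lambda\chi}\le(k+o(1))\lambda^3\qquad(\lambda\to\infty).$$

Fix a small $\epsilon$ and a large $\lambda$. Cut $[0,t]$ into slabs of even lengths $n\sim(\lambda/\mu)^3$. Cut space into intervals $I_j$ of even length $w\sim(\lambda/\mu)^2$. Let $F_j$ be the free energy from $I_0$ to $I_j$ across one slab. By (7) and independence,
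$$\mathbb Ee^{\mu H_t^{\rm fl}}\le\prod_{\rm slabs}\ \sum_j\mathbb Ee^{\mu F_j}.$$

Lemma 1, with the endpoints moved back by about $\epsilon n$, gives
$$\mathbb Ee^{\mu F_j}\le5e^{C_\epsilon\lambda}\,\mathbb Ee^{\mu h(jw,n')},\qquad n'\sim(1+2\epsilon)n.$$

By (9), the expectations on the right with $|j|>C\lambda$ sum to at most $1$. By (8), each of the others is at most $(\mathbb Ee^{\mu H_{2n'}})^{1/2}$. This quantity converges to $(\mathbb Ee^{\lambda(2+4\epsilon)^{1/3}\chi})^{1/2}$, by (K1) and the uniform integrability supplied by (9).

For large $\lambda$, each slab thus eventually contributes at most $e^{(1+3\epsilon)k\lambda^3}$. Hence $\ln\mathbb Ee^{\mu H^{\rm fl}_t}\le(1+4\epsilon)k\mu^3t$. Since $\mu z-k\mu^3=c'z^{3/2}$, Markov's inequality and $\epsilon\to0$ give
$$\liminf\frac{-\ln\mathbb P(H_t^{\rm fl}\ge zt)}{z^{3/2}t}\ge c'.$$

Together with (12) and $H_t\le H_t^{\rm fl}$, this proves $c_+<\infty$ and (4).

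Finally, let $zt^{2/3}$ run sufficiently slowly through any given divergent sequence. Then (4) and (K1) show that the lower limit defining $c_+$ is a limit.

## 4. From tightness to a bound on the left tail

Fix $a_0\ge2$ with $ca_0\ge C+2\kappa+1$, where $c,C$ are the constants of (11). Given $Y\ge4$, let $h^*(x,n)$ be the free energy of the paths from $(0,0)$ to $(x,n)$ with range at most $a_0Yn^{2/3}$.

By (11) with $\lambda=Y$, the excluded paths have free energy below $-2\kappa Y^2n^{1/3}$, except with probability $e^{-Y^3}$. Comparing with (K2), we obtain for every $\delta>0$, all $Y\ge Y_0(\delta)$ and all large $n$,

$$\mathbb P\big(h^*(x,n)<-2\kappa Y^2n^{1/3}\big)\le\delta\qquad(|x|\le Yn^{2/3}).\tag{13}$$

**Lemma 4.** *For every large $Y$ there is $C_Y$ with the following property. For all $n\ge1$ and all sites $(x,n)$ with $|x|\le\min(n,Yn^{2/3})$, the variable $X=h^*(x,n)_-/(C_Yn^{1/3})$ satisfies*
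$$\ln\mathbb Ee^{\lambda X}\le\lambda+\lambda^\alpha\qquad(\lambda\ge0).\tag{14}$$
*In particular, $\mathbb P(X\ge s)\le e^{-cs^\gamma}$ for $s\ge2$.*

*Proof. Step 1: averaging over routes.* Let $m\ge Y^3$, and let $0=t_0<\dots<t_N=n$ have increments in $[m,2m]$. Suppose that (14) holds at these increments. Let $|x|/n\le\frac14Ym^{-1/3}$, and let $L$ be an integer with $1\le L\le N$.

Denote by $h'$ the free energy of the paths from $(0,0)$ to $(x,n)$ with range at most $|x|+1+(L/4+2a_0)Ym^{2/3}$. We claim that

$$\ln\mathbb E\exp\frac{\nu\,h'_-}{C_Y(2m)^{1/3}}\le N\nu+CNL^{1-\alpha}\nu^\alpha\qquad(\nu\ge0),\tag{15}$$

where $C$ depends only on $a_0$ and $\alpha$.

Choose sites $(\bar x_i,t_i)$ with $|\bar x_i-xt_i/n|\le1$, $\bar x_0=0$ and $\bar x_N=x$. Choose an even integer $w$ between $\frac18Ym^{2/3}$ and $\frac14Ym^{2/3}$. With $U$ uniform on $[0,1]$, consider the random route through the sites
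$$\big(\bar x_i+w\lfloor U\ell_i\rfloor,\ t_i\big),\qquad\ell_i=\min(i,N-i,L).$$
Each link $e$ of a route has displacement at most $Ym^{2/3}\le m$. So (14) applies to its variable $X_e$.

Let $\omega_e$ be the probability that the route uses $e$. In layer $i$, these probabilities sum to one and are at most $1/\max(\ell_i,1)$. Since $\alpha<2$,
$$\sum_e\omega_e=N,\qquad\sum_e\omega_e^\alpha\le CNL^{1-\alpha}.$$
Averaging superadditivity over $U$ gives $h'_-\le C_Y(2m)^{1/3}\sum_e\omega_eX_e$.

Links in different layers are independent. Within a layer, at most three links share a starting point, and starting points are at least $w$ apart. Each link uses noise within distance $2a_0Ym^{2/3}$ of its start. The links therefore split into $N_0=N_0(a_0)$ classes of independent variables. Hölder's inequality bounds the left side of (15) by
$$N_0^{-1}\sum_e\big[N_0\nu\omega_e+(N_0\nu\omega_e)^\alpha\big],$$
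which proves the claim.

*Step 2: induction on $n$.* Take a constant $N\ge64$, and put $m=\lfloor n/N\rfloor$ and $L=\lfloor N^{2/3}\rfloor$. For large $n$, Step 1 applies, and its paths have range at most $a_0Yn^{2/3}$. With $\nu=(2/N)^{1/3}\lambda$ it gives
$$\ln\mathbb Ee^{\lambda X}\le2N^{2/3}\lambda+CN^{5/3-\alpha}\lambda^\alpha.$$
Since $\alpha>5/3$, we can fix $N$ so that the last coefficient is at most $\frac12$. The right side is then at most $\lambda^\alpha$ for all $\lambda\ge\lambda_0$, where $\lambda_0\ge2$ depends only on $N$ and $\alpha$.

Now put $\delta=e^{-(2\lambda_0)^\alpha}$, and require $Y\ge Y_0(\delta)$ and $C_Y\ge4\kappa Y^2$. By (13), $\mathbb P(X>\frac12)\le\delta$ for large $n$. Cauchy–Schwarz gives
$$\mathbb Ee^{\lambda_0X}\le e^{\lambda_0/2}+\big(\delta\,\mathbb Ee^{2\lambda_0X}\big)^{1/2}\le e^{\lambda_0/2}+1\le e^{\lambda_0}.$$
By Jensen's inequality, (14) holds also for $\lambda\le\lambda_0$.

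The induction step thus works for $n\ge n_0(Y)$, and this threshold does not depend on $C_Y$. For $n<n_0(Y)$, bound $h^*$ below by the weight of one path. By (N), $\ln\mathbb Ee^{\lambda\eta_-}\le C(\lambda+\lambda^\alpha)$. So (14) holds for these $n$ once $C_Y$ is large. ∎

## 5. The local cost of slow growth

### Scaled units

From now on $b$ is a large even integer. We measure free energy, space and time in units $b$, $b^2$ and $b^3$, so that all points of $\mathbb Z^2$ are sites. Write $\mathcal L(p,q)$ for the scaled $G(p,q)$, and $\mathcal L^B(p,q)$ when the paths must stay in $B$. Write $\mathcal L^{\rm fl}(p)$ for the scaled flat height. All endpoints are sites at integer times.

Suppose $|x_q-x_p|\le r:=t_q-t_p$. Apply (15) with a fixed $Y$, $m=b^3$ and $N=L=r$. For a constant $C_1$, the free energy $\mathcal L'(p,q)$ of the paths of range at most $C_1r$ satisfies

$$\ln\mathbb Ee^{\lambda\mathcal L'(p,q)_-}\le C\lambda r+C\lambda^\alpha r^{2-\alpha},\qquad\mathbb P(\mathcal L'(p,q)\le-ur)\le e^{-cu^\gamma r^2}\quad(u\ge C).\tag{16}$$

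A *cell* is a set $[i,i+1)\times\{j\}$ with $i,j$ integers. A *step* is a path between consecutive integer times. For a given cell, let $\mathcal F_r$ be the free energy of the steps that start in it and have range at least $r$. Define the decreasing event
$$S(K,R)=\{\mathcal F_r\le-K(r+1)\text{ for all integers }r\ge R\}.$$

**Lemma 5.** *For every $K>0$,*

*(i) $\lim_{R\to\infty}\liminf_b\mathbb P(S(K,R))=1$;*

*(ii) $\liminf_b\mathbb P(S(K,0))>0$.*

*Proof.* Part (i) follows from (11) with $c\lambda\ge K+1$, Markov's inequality and a sum over $r$.

For (ii) we use a grid of slow crossings, as in [15]. We first argue in lattice units. Choose $s_0>0$ with $8p_0:=\mathbb P(\chi<-8s_0)>0$. We claim that for some $\theta>0$, all large $n$, and any intervals $I,I'$ of length at most $\theta n^{2/3}$ lying a time $n$ apart,

$$\mathbb P\big(G(I,I')\le-2s_0n^{1/3}\big)\ge p_0.\tag{17}$$

Place $o$ a time $\lceil\theta^{3/2}n\rceil$ before $I$, and $o'$ the same time after $I'$. By (8) and (K1),
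$$\mathbb P\big(G(o,o')\le-4s_0n^{1/3}\big)\ge3p_0.$$
The pair $(p,q)$ attaining $G(I,I')$ depends only on the noise between the two intervals. By (K2), for small $\theta$, each of $G(o,p)$ and $G(q,o')$ is at least $-s_0n^{1/3}$ except with probability $p_0$. Superadditivity gives (17).

Return to scaled units, and fix $R$ so that $\mathbb P(S(K,R))\ge\frac12$ for large $b$. Cut the unit time into $N$ nearly equal slabs, and cut $[-R,R+1]$ into intervals as in (17). The number of pairs of intervals is bounded as $b\to\infty$. By the Harris inequality, $S(K,R)$ and all the events (17) hold together with probability bounded below.

On this event, the steps of range less than $R$ have free energy at most $-2s_0N^{2/3}+o(1)$. For large $N$ this gives $\mathcal F_0\le-KR$, and hence $S(K,0)$. ∎

### The cost function

Fix any sequence of even integers $b_k\to\infty$. To avoid extracting subsequences repeatedly, we take the limits $\lim_k$ and $\lim_M$ along a fixed free ultrafilter on $\mathbb N$. "Almost all $k$" refers to this ultrafilter.

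Let $B=(0,M)\times[0,M]$ with $M$ an integer, and let $g=(g_x,g_t)\in\mathbb R^2$. Let $A_M(g,\epsilon)$ be the event that
$$\mathcal L^B(p,q)\le g\cdot(q-p)+\epsilon M\quad\text{for all }p,q\in B\text{ with }t_p<t_q.$$
Define
$$s_M(g,\epsilon)=-M^{-2}\lim_k\ln\mathbb P(A_M(g,\epsilon)),\qquad s(g,\epsilon)=\lim_Ms_M(g,\epsilon),\qquad\sigma(g)=\sup_{\epsilon>0}s(g,\epsilon).$$
The function $\sigma$ is nonnegative, even in $g_x$ and nonincreasing in $g_t$.

The *skeleton* of a path records, for each step, its endpoint and its leftmost and rightmost positions. Paths of $T$ steps from a given site have at most $(2b^3+1)^{3T}$ skeletons. By (7), it is enough to bound the free energy of each skeleton, at the price of an error $O(T\ln b/b)$.

In particular, $A_M(g,\epsilon)$ holds for large $k$ if $S(|g|_1+1,0)$ holds in every cell meeting $B$. By Lemma 5 and the Harris inequality, $s_M(g,\epsilon)\le C(g)$ for all $M$ and $\epsilon$. So $\sigma$ is finite.

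**Lemma 6.** *Let $D=[x_1,x_2]\times[0,1]$ with $x_1,x_2$ integers. Let $f$ be continuous on $D$ and affine on each of finitely many polygons covering $D$. Put $f_T(p)=Tf(p/T)$, and let $\epsilon'>0$. There is $T_0$ such that, for almost all $k$ and all integers $T\ge T_0$, the event*
$$\mathcal L^{TD}(p,q)\le f_T(q)-f_T(p)+\epsilon'T\quad\text{for all }p,q\in TD\text{ with }t_p<t_q$$
*has probability at least $\exp\big(-T^2[\int_D\sigma(\nabla f)+\epsilon']\big)$.*

*Proof.* Let $K=\sup|\nabla f|_1+2$, and take $\epsilon$ small. Choose $M\ge1/\epsilon$ so that, for almost all $k$,

- $\mathbb P(A_M(g,\epsilon))\ge e^{-M^2(\sigma(g)+\epsilon)}$ for each value $g$ of $\nabla f$;
- $\mathbb P(S(K,\lfloor\epsilon M\rfloor))\ge e^{-\epsilon}$.

Tile the plane by squares of side $M$. Call a square *good* if it lies within one polygon of $f_T$. Its *core* consists of its cells, below the top side, at distance at least $\epsilon M$ from both vertical sides. We impose

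- the translate of $A_M(\nabla f_T,\epsilon)$ on each good square;
- $S(K,\lfloor\epsilon M\rfloor)$ on each core cell;
- $S(K,0)$ on every other cell meeting $TD$.

There are at most $4\epsilon|D|T^2+O(MT)$ cells of the last kind. By the Harris inequality, all these events hold with the required probability when $\epsilon$ is small and $T$ is large.

Now fix a skeleton. A *run* begins with a step that starts in a core and stays in its square. It continues as long as the steps stay in that square. All other steps are called *single*. A run has free energy at most $\Delta f_T+\epsilon M$, where $\Delta f_T$ is the increment of $f_T$ along it.

A single step of range $\rho$ either starts outside the cores or has $\rho\ge\epsilon M$. In both cases its free energy is at most
$$-K(\lfloor\rho\rfloor+1)\le\Delta f_T-2\rho.$$

Between two consecutive runs in the same row of squares, the path touches a vertical side and then reaches a core. The single steps in between therefore satisfy $\sum2\rho\ge\epsilon M$. This cancels the error of the second run.

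Only one error $\epsilon M$ per row remains. Including the count of skeletons, the total error is at most $3\epsilon T\le\epsilon'T$. ∎

**Lemma 7.** *The function $\sigma$ is convex, and hence continuous.*

*Proof.* We use the standard lamination argument [23]. Let $g=\theta g_1+(1-\theta)g_2$ with $g_1\ne g_2$ and $0<\theta<1$. Let $\varphi$ be $1$-periodic and continuous, with $\varphi(0)=0$, slope $1-\theta$ on $[0,\theta]$ and slope $-\theta$ on $[\theta,1]$. On the unit square put
$$f(u)=g\cdot u+N^{-1}\varphi\big(N(g_1-g_2)\cdot u\big).$$
Its gradient takes the values $g_1$ and $g_2$, on areas that tend to $\theta$ and $1-\theta$ as $N\to\infty$.

If $\epsilon'+2/N\le\epsilon$, the event of Lemma 6 implies $A_T(g,\epsilon)$. Letting $T\to\infty$, then $N\to\infty$ and $\epsilon'\to0$, we get
$$s(g,\epsilon)\le\theta\sigma(g_1)+(1-\theta)\sigma(g_2)$$
for every $\epsilon>0$. ∎

## 6. Left large deviation tail

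### Confinement

Classify the paths of $T$ steps ending at a given site by the starting cell of each step and the integer part $r_j$ of its range. Working backwards in time, there are at most $2r_j+3$ choices of cell at step $j$. By (11), $\mathbb Ee^{\mathcal F_r}\le Ce^{-cr}$. Summing with (7) gives a constant $C_2>0$ such that

$$\mathbb Ee^{\mathcal L^{\rm fl}(p)}\le e^{C_2T}\qquad(0\le t_p\le T).\tag{18}$$

A path ending at $(0,T)$ that visits $|x|>WT$ has $\sum_j(r_j+1)\ge WT/2$. For such paths the same sum is at most $e^{(C-cW/4)T}$. We fix an integer $W$ so large that

$$\mathbb P\big(\text{these paths have free energy at most }-2T\big)\ge\tfrac12.\tag{19}$$

Let $D=[-W,W]\times[0,1]$. For $0<a<2$, define
$$V(a)=\inf\Big\{\int_D\sigma(\nabla f):\ f\in C^1(D),\ f(0,1)-f(0,0)<-a\Big\}<\infty.$$
Given any sequence of integers $T=T_k\to\infty$, let $\mathcal E=\{\mathcal L((0,0),(0,T))\le-aT\}$ and
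$$J(a)=-\lim_kT^{-2}\ln\mathbb P(\mathcal E).$$
Note that $V$ does not depend on the sequence $T_k$.

**Proposition 8.** *For $0<a'<a<2$, we have $V(a')\le J(a)\le V(a)$.*

### Proof that $J(a)\le V(a)$

Since $\sigma$ is continuous, an admissible $f$ can be replaced by a piecewise affine interpolant with nearly the same integral and the same values at $(0,0)$ and $(0,1)$. For small $\epsilon'$, the event of Lemma 6 and the event in (19) together imply $\mathcal E$. Both are decreasing, so the Harris inequality gives the bound.

### Proof that $V(a')\le J(a)$

Let $\mathbb E_{\mathcal E}$ denote expectation conditioned on $\mathcal E$. For any variable $X$, Jensen's inequality gives

$$\mathbb E_{\mathcal E}X\le\ln\mathbb Ee^X-\ln\mathbb P(\mathcal E).\tag{20}$$

We have just shown that $-\ln\mathbb P(\mathcal E)\le CT^2$ for almost all $k$. We will build an admissible $f$ from the conditional mean of the height.

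*Step 1: the mean profile.* For $p\in\mathbb Z^2$ with $0\le t_p\le T$, put
$$\mathsf h(p)=\max\big(\mathcal L((0,0),p),\ \mathcal L^{\rm fl}(p)-(C_2+2)T\big).$$
This is finite and satisfies

$$\mathcal L(p,q)\le\mathsf h(q)-\mathsf h(p).\tag{21}$$

By the Harris inequality, (18) remains true after conditioning on $\mathcal E$. Hence $\mathbb E_{\mathcal E}\mathsf h(p)\le C_2T$ and $\mathbb E_{\mathcal E}\mathsf h(0,T)\le-aT+1$.

Next use (20) and (16) with $\lambda=T^{2/\alpha}r^{1-2/\alpha}$. For $|x_q-x_p|\le r=t_q-t_p\le T$, this gives
$$\mathbb E_{\mathcal E}\,\mathcal L(p,q)_-\le CT(r/T)^\nu,\qquad\nu=2/\alpha-1>0.$$
In particular, $|\mathbb E_{\mathcal E}\mathsf h(p)|\le CT$.

Let $D'=[-W-1,W+1)\times[0,1)$. Let $\bar h$ be the weak limit in $L^2(D')$ of $u\mapsto T^{-1}\mathbb E_{\mathcal E}\mathsf h(\lfloor Tu\rfloor)$. The last estimate and (21) show that, almost everywhere,

$$\bar h(x,t)\ge-Ct^\nu\ \text{ if }|x|<t,\qquad\bar h(x,t)\le-a+C(1-t)^\nu\ \text{ if }|x|<1-t.\tag{22}$$

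*Step 2: the local gradient.* Fix $e=(j,1)$ with $j\in\mathbb Z$, and write $\nabla_e\mathsf h(p)=\mathsf h(p+e)-\mathsf h(p)$. By (21) and Lemma 4 with $Y\ge|j|$, we have $\nabla_e\mathsf h(p)\ge-X_p$. Here the $X_p\ge0$ have a bounded range of dependence and satisfy $\mathbb Ee^{c_eX_p^2}\le C_e$.

Split the $X_p$ into boundedly many classes of independent variables, and apply (20) to each class. Summing over $p\in TD'\cap\mathbb Z^2$, we obtain the first bound in

$$\sum_p\mathbb E_{\mathcal E}\big(\nabla_e\mathsf h(p)\big)_-^2\le C_eT^2,\qquad\sum_p\mathbb E_{\mathcal E}|\nabla_e\mathsf h(p)|\le C_eT^2.\tag{23}$$

The second follows from the first, because $\sum_p\mathbb E_{\mathcal E}\nabla_e\mathsf h(p)$ telescopes to $O(T)$ terms of size $O(T)$.

Let $\mathbf p$ be uniform on $TD'\cap\mathbb Z^2$ and independent of the conditioned noise. Extend $\mathsf h$ by zero to other times, and consider
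$$\Big(\mathbf p/T,\ \big(\mathsf h(\mathbf p+y)-\mathsf h(\mathbf p)\big)_{y\in\mathbb Z^2}\Big).$$
The vectors $(0,1)$ and $(1,1)$ generate $\mathbb Z^2$, so these laws are tight by (23). Let $(\mathbf u,\phi)$ have the limiting law. Then $\mathbf u$ is uniform on $D'$, and each $\phi(y)$ is integrable. The law is invariant under every shift $\phi\mapsto\phi(y+\cdot)-\phi(y)$, with $\mathbf u$ held fixed.

By the ergodic theorem, $\phi(Ny)/N$ converges in $L^1$ for each $y$. The limit is invariant under all shifts, since $\phi(Ny+y')-\phi(y')-\phi(Ny)$ stays bounded in $L^1$. It is therefore additive in $y$, and equals $\mathbf g\cdot y$ for an integrable random vector $\mathbf g$. Splitting $y$ into its horizontal and vertical parts gives

$$\mathbb E|\phi(y)-\mathbf g\cdot y|=o(|y|)\qquad(|y|\to\infty).\tag{24}$$

Put $\bar g(u)=\mathbb E[\mathbf g\mid\mathbf u=u]$. Since $\mathbf u$ is shift invariant, $\bar g(\mathbf u)\cdot e=\mathbb E[\phi(e)\mid\mathbf u]$.

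Let $\zeta\ge0$ be smooth and compactly supported inside $D'$. The negative parts in (23) are uniformly integrable. Fatou's lemma and summation by parts therefore give
$$\int\zeta\,\bar g\cdot e\le-\int\bar h\ e\cdot\nabla\zeta.$$
This holds for $e=(j,1)$ with every $j\in\mathbb Z$. Hence, in the sense of distributions,

$$\partial_x\bar h=\bar g_x,\qquad\partial_t\bar h\ge\bar g_t.\tag{25}$$

*Step 3: a finite grid suffices.* Fix $\epsilon>0$ and a finite set $\mathcal G\subset\mathbb Q^2$. Take $\delta$ small and then $M$ large, and put $d=\lfloor\delta M\rfloor$.

Enlarge $B=(0,M)\times[0,M]$ by $C_3d$ on all sides, where $C_3\ge2C_1+3$ is an integer. Call the result $B^+$ and its side length $M^+$. The grid $\Lambda=d\mathbb Z^2\cap B^+$ has $O(\delta^{-2})$ points. Let $A'(g)$ be the event that
$$\mathcal L^{B^+}(y,y')\le g\cdot(y'-y)+\epsilon M/2\quad\text{for all }y,y'\in\Lambda\text{ with }t_y<t_{y'}.$$
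We claim that, for $g\in\mathcal G$ and almost all $k$,

$$\mathbb P(A'(g))\le2\,\mathbb P(A_M(g,\epsilon)).\tag{26}$$

Fix two integer times. Suppose that some pair $p,q$ at these times violates $A_M(g,\epsilon)$, and take the first such pair in a fixed order. It depends only on the noise between the two times.

Choose $y\in\Lambda$ with $d\le t_p-t_y\le2d$ and $|x_y-x_p|\le d$. Choose $y'$ after $q$ in the same way. The paths defining $\mathcal L'(y,p)$ and $\mathcal L'(q,y')$ stay in $B^+$, and they use noise independent of the choice of pair.

If both these free energies exceed $-\epsilon M/8$, concatenation violates $A'(g)$, provided $16|g|_1\delta\le\epsilon$. By (16) and a union bound over the two times,
$$\mathbb P\big(A'(g)\setminus A_M(g,\epsilon)\big)\le2M^2\exp\big(-c\,\epsilon^\gamma\delta^{2-\gamma}M^2\big).$$
Since $\gamma>2$ and $s_M(g,\epsilon)\le C(g)$, this proves (26) for small $\delta$.

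*Step 4: adding the local costs.* Define
$$\Psi=\max_{g\in\mathcal G}\ \mathbf 1_{A'(g)}\ln\frac1{\mathbb P(A_M(g,\epsilon))}.$$
By (26), $\mathbb Ee^\Psi\le1+2|\mathcal G|$.

The translates $\Psi_p$ are independent when $p$ runs over one residue class modulo $M^+$. Apply (20) to their sum over each of the $(M^+)^2$ classes, and add the results. This gives

$$|D'|\,\lim_kM^{-2}\,\mathbb E_{\mathcal E}\Psi_{\mathbf p}\le(1+2C_3\delta)^2J(a)+|D'|M^{-2}\ln(1+2|\mathcal G|).\tag{27}$$

Suppose that $\mathbf p+B^+$ lies between times $0$ and $T$, which has probability tending to one. By (21), the translate of $A'(g)$ by $\mathbf p$ then holds whenever
$$|\mathsf h(\mathbf p+y)-\mathsf h(\mathbf p)-g\cdot y|<\epsilon M/4\quad\text{for all }y\in\Lambda.$$
This is an open condition on the increments; call it $O_g$. By weak convergence, the left side of (27) is at least
$$|D'|\ \mathbb E\max_{g\in\mathcal G}s_M(g,\epsilon)\mathbf 1_{O_g}(\phi).$$

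By (24), the probability that $|\mathbf g-g|_1\le\epsilon/10$ while $O_g$ fails tends to zero as $M\to\infty$. Take $\lim_M$, then let $\delta\to0$, and then let $\mathcal G$ increase to $\mathbb Q^2$. We obtain
$$|D'|\ \mathbb E\sup\big\{s(g,\epsilon):g\in\mathbb Q^2,\ |g-\mathbf g|_1\le\epsilon/10\big\}\le J(a).$$

For these $g$ we have $A_M(g,\epsilon)\subset A_M(\mathbf g,2\epsilon)$, so the supremum is at least $s(\mathbf g,2\epsilon)$. Fatou's lemma as $\epsilon\to0$, followed by Jensen's inequality, gives

$$\int_{D'}\sigma(\bar g)\le|D'|\,\mathbb E\sigma(\mathbf g)\le J(a).\tag{28}$$

*Step 5: smoothing.* Let $\zeta_\rho$ be a smooth probability density supported in the open disc of radius $\rho$. Put $f=\bar h*\zeta_\rho$ on $[-W,W]\times[2\rho,1-2\rho]$. By (25), monotonicity of $\sigma$ in $g_t$, and convexity,
$$\sigma(\nabla f)\le\sigma(\bar g*\zeta_\rho)\le\sigma(\bar g)*\zeta_\rho.$$
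So $\int\sigma(\nabla f)\le J(a)$ by (28). By (22), $f(0,1-2\rho)-f(0,2\rho)\le-a+C\rho^\nu$.

Put $l=1-4\rho$. For small $\rho$, the function $l^{-1}f(lx,2\rho+lt)$ is admissible for $V(a')$, and its cost is at most $l^{-2}J(a)$. Letting $\rho\to0$ completes the proof of Proposition 8. ∎

### Droplet initial condition

Let $\underline c$ and $\overline c$ be the lower and upper limits of $-s^{-3}\ln\mathbb P(\chi\le-s)$. By monotonicity, they can be computed along $s=aT^{2/3}$ with $T$ an integer, using either a strict or a weak inequality. For each fixed $T$ and all large $k$, (K1) gives
$$\tfrac12\mathbb P(\chi<-aT^{2/3})\le\mathbb P(\mathcal E)\le\mathbb P(\chi\le-aT^{2/3})+e^{-T^3}.$$

Let $T_k$ run slowly through a sequence that realizes $\overline c$. Proposition 8 gives $\overline c\,a^3\le V(a)$. A sequence that realizes $\underline c$ gives $V(a')\le\underline c\,a^3$.

These inequalities hold for all $0<a'<a<2$. Therefore $\underline c=\overline c=:c_-<\infty$ and $V(a)=c_-a^3$. Also $c_->0$, by (16) and (K1).

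Applying Proposition 8 once more, we conclude that

$$J(a)=c_-a^3\quad\text{for every sequence }T_k\to\infty.\tag{29}$$

Now let $(z_k,t_k)$ be any sequence as in the Theorem. Choose even $b_k$ with $b_k^2z_k\to1$, and put $T_k=\lfloor t_k/b_k^3\rfloor$. Then $T\to\infty$, $zt\sim bT$ and $z^3t^2\sim T^2$.

For even times $t'\le t''\le t'+b^3$, superadditivity and Lemma 4 give

$$\mathbb P(H_{t''}\le-y)\le\mathbb P(H_{t'}\le-y+\epsilon bT)+e^{-c(\epsilon T)^\gamma},\tag{30}$$

and the same holds for $H^{\rm fl}$. The last term is negligible because $\gamma>2$.

Apply (30) to the pairs of times $(Tb^3,t)$ and $(t,(T+1)b^3)$, and use (29) with $a$ near $1$. It follows that $-\ln\mathbb P(H_t\le-zt)/(z^3t^2)$ tends to $c_-$ along the ultrafilter. The ultrafilter was arbitrary, so the ordinary limit exists and equals $c_-$. This proves the first part of (3).

### Flat initial condition

*Lower bound.* Let $f$ be admissible for $V(a)$. On $[-2W,2W]\times[0,1]$, define
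$$\tilde f(x,t)=f\Big(\frac x2,\frac{1+t}2\Big)-f\Big(\frac x2,\frac{1-t}2\Big).$$
Then $\tilde f(x,0)=0$ for all $x$, and $\tilde f(0,1)<-a$.

The gradient of $\tilde f$ is the average of $(f_x,f_t)$ at the first point and $(-f_x,f_t)$ at the second. Convexity and evenness of $\sigma$ therefore give
$$\int\sigma(\nabla\tilde f)\le2\int_D\sigma(\nabla f).$$

Apply Lemma 6 to a piecewise affine interpolant of $\tilde f$, and combine it with (19). Summing over the starting sites adds only $O(\ln(Tb)/b)$ to the free energy. We obtain
$$-\lim_kT^{-2}\ln\mathbb P\big(\mathcal L^{\rm fl}(0,T)\le-aT\big)\le2V(a)=2c_-a^3.$$
By (30), $\ln\mathbb P(H_t^{\rm fl}\le-zt)\ge-(2c_-+o(1))z^3t^2$.

*Upper bound.* In lattice units, consider the paths from $(0,0)$ to $(1,2t-1)$, now counting the weight of the first site too. Their free energy is at least $\eta(0,0)+H_{2t-2}+\eta(1,2t-1)$.

Split each path into its first $t$ sites and its last $t$ sites. Each half has one prescribed end. So the same free energy is at most the sum of two independent copies of $H^{\rm fl}_t$. Consequently,
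$$\mathbb P(H_t^{\rm fl}\le-zt)^2\le\mathbb P\big(H_{2t-2}\le-2(1-\epsilon)zt\big)+2\,\mathbb P(\eta\le-\epsilon zt).$$

By the droplet result, the logarithm of the first term on the right is $-(4c_-+o(1))(1-\epsilon)^3z^3t^2$. The second term is negligible by (N), since $(zt)^\gamma\gg z^3t^2$. Letting $\epsilon\to0$ completes the proof of (3), and of the Theorem. ∎
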